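\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\S{\mathbf S}
\def\B{\mathbf B}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Three-manifolds and links of real isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f:(\R^6,0)\to(\R^2,0)$ be a polynomial map with an isolated critical point at the origin. Milnor proved in \cite[\S 11]{Mi} that the link $K=f^{-1}(0)\cap\S^5_\e$ is the binding of an open book on every small sphere $\S^5_\e=\partial\B^6_\e$. Its pages are diffeomorphic to the {\it Milnor fibre} $f^{-1}(\delta)\cap\B^6_\e$, $0<|\delta|\ll\e$. Thus $f$ determines a closed orientable $3$-manifold and a $4$-manifold bounded by it. If $f$ is a complex polynomial on $\C^3$, much more is known:

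\medskip\noindent{\bf i)} the open book is given by $f/|f|$, a property called the {\it strong Milnor condition};

\medskip\noindent{\bf ii)} the Milnor fibre is simply connected and the link is connected;

\medskip\noindent{\bf iii)} the link is an irreducible graph manifold \cite{Ne}.

\medskip
One is led to ask which $3$-manifolds are links in the real case. The difficulty is that a general real map to the plane has a whole curve of critical points, so that isolated critical points are hard to produce.

The known answers concern particular families. Seade \cite{Se} and Ruas, Seade and Verjovsky \cite{RSV} found weighted homogeneous examples with the strong Milnor condition. Aguilar-Cabrera \cite{A1,A2,A3} described families whose links are Seifert or graph manifolds and whose open books do not come from complex singularities. In \cite{A4} she used suspensions $h(x)+z^r$ (cf. \cite{KN}) to realize the cyclic branched covers of real algebraic knots in $\S^3$, and so obtained hyperbolic links. On the topological side, Saeki \cite{Sa} showed that every closed connected orientable $3$-manifold $M$ is the binding of an open book on $\S^5$. Looijenga's construction \cite{Lo} turns an open book into a polynomial, but it needs invariance under the antipodal map. Applied to Saeki's open book it gives a connected sum of two copies of $M$, and not $M$ itself.

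We prove that there is no restriction at all on a connected link, even if one keeps properties (i) and (ii).

\begin{mainthm}
Let $M$ be a closed connected orientable $3$-manifold. There is a polynomial map $f:(\R^6,0)\to(\R^2,0)$ with an isolated critical point at $0$ whose link is diffeomorphic to $M$. Moreover, $f$ can be chosen to satisfy the strong Milnor condition and to have a simply connected Milnor fibre.
\end{mainthm}

Here $f$ is a submersion on a whole punctured neighbourhood of $0$. In the realization theorem of Akbulut and King \cite{AK} only the singularity of the zero set is isolated, and one gets no fibration.

We also determine the simply connected Milnor fibres, up to stabilization.

\begin{mainthm}
Let $X$ be a compact simply connected smooth $4$-manifold with non-empty connected boundary. The following conditions are equivalent:

\smallskip\noindent{\bf (i)} $X$ is spin;

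\smallskip\noindent{\bf (ii)} for some $k\ge0$, the manifold $X\,\#\,k(\S^2\times\S^2)$ is the Milnor fibre of a polynomial map $(\R^6,0)\to(\R^2,0)$ with an isolated critical point.

\smallskip\noindent
If they hold, the map can be chosen to satisfy the strong Milnor condition. If in addition $X$ is obtained from the $4$-ball by attaching $2$-handles, one can take $k=2$.
\end{mainthm}

Both results follow, by handle slides, from the next one, which needs no stabilization. A knot is {\it slice} if it bounds a smooth disc in $\B^4$.

\begin{mainthm}
Let $L=L_1\cup\dots\cup L_m\subset\S^3$ be a framed link in which each component is a slice knot with framing $+2$ or $-2$. Let $X_L$ be the manifold obtained by attaching $2$-handles to $\B^4$ along $L$. Then $X_L$ is the Milnor fibre of a polynomial map $(\R^6,0)\to(\R^2,0)$ with an isolated critical point which satisfies the strong Milnor condition.
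\end{mainthm}

No condition is imposed on the way the components are linked, since we shall place their slice discs in different pages of the trivial open book on $\S^5$.

The proof pinches these discs, and their antipodal images, to points. This gives a singular open book with the symmetry needed for Looijenga's approximation. A term of higher order then breaks the symmetry: it creates a handle at one point of each antipodal pair and undoes the pinching at the other. This way of resolving a symmetric singular object is due to Bode \cite{Bo}, who used it for braids in $\S^3$ and loops of complex polynomials in one variable. Topologically, creating the handle is a higher dimensional Hopf plumbing (see \cite{OP}). What we add is a version of Bode's operation supported in an arbitrarily thin neighbourhood of an arbitrary disc, together with an approximation theorem for the resulting families.

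Section 2 proves the approximation theorem. Section 3 constructs the local operation and computes its effect on a page. Theorem 3 is proved in section 4, and Theorems 1 and 2 in section 5.

\section{Families of open books and polynomial maps}

We identify $\R^2$ with $\C$, and we denote by $\S^5$ the unit sphere in $\R^6$.

\begin{definition}
A smooth map $g$ from a manifold to $\C$ is {\it fibring at} $x$ if either $dg_x$ is onto or the $1$-form $\Im(\overline g\,dg)$ is non-zero at $x$.
\end{definition}

This is an open condition on the $1$-jet of $g$. A map $g:\S^5\to\C$ is fibring at every point if and only if $0$ is a regular value and $g/|g|$ is a submersion away from $g^{-1}(0)$. It then defines an open book, whose pages are the inverse images of the closed rays from $0$. The pages change by an isotopy along a smooth path of such maps.

\begin{example}\label{model}
On $\R^5=\C^2\times\R$ take coordinates $(u,\theta)$ and set $P(u)=u_1^2+u_2^2$. For $t\in\R$ let
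$$\nu_t(u,\theta)=\omega_t(\theta)-P(u),\qquad \omega_t(\theta)=(\theta^2-t)+i(\theta^3-3t\theta).$$
The derivative of $\nu_t$ with respect to $u$ is onto when $u\ne0$. Writing $'$ for $\partial/\partial\theta$, one has
$$\Im(\overline{\omega_t}\,\omega_t')=\theta^4+3t^2,\qquad \Im(\overline{\partial_t\omega_t}\,\omega_t')=3(\theta^2+t).$$
Hence $\nu_t$ is fibring everywhere, except for $\nu_0$ at the origin. Since $t\theta^2+t^2\ge-\theta^4/4$, one also has
\begin{equation}\label{key}
\Im\big(\overline{(\omega_t+st\,\partial_t\omega_t)}\;\omega_t'\big)\ \ge\ \tfrac14\theta^4+3t^2\qquad\hbox{for all } s\in[0,1].
\end{equation}
\end{example}

\begin{definition}\label{odd}
An {\it odd pinched family} is a smooth map $g:\S^5\times[-t_0,t_0]\to\C$, written $g_t(x)$, such that:

\smallskip\noindent{\bf a)} $g_{-t}(-x)=-g_t(x)$;

\smallskip\noindent{\bf b)} $g_0$ is fibring outside a finite set $Z=-Z$;

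\smallskip\noindent{\bf c)} near each point of $Z$ one has $g_t=c\,\nu_t$ or $g_t=c\,\nu_{-t}$, with $c$ a constant of modulus $1$, in smooth coordinates $(u,\theta)$ centred at that point and independent of $t$.
\end{definition}

\begin{theorem}\label{approx}
Let $g$ be an odd pinched family. Then $g_t$ is fibring everywhere for small $t>0$. There is a polynomial map $f:(\R^6,0)\to(\C,0)$ with an isolated critical point, satisfying the strong Milnor condition, whose Milnor fibre is diffeomorphic to a page of $g_t$.
\end{theorem}

For $0<e\le1$, let $\mathcal G_e$ be the set of smooth maps $G:\S^5\times[-t_0,t_0]\to\C$ which have the same $5$-jet as $g$ at the points of $Z\times\{0\}$ and satisfy $\|G-g\|_{C^6}\le e$. This set is convex. The main point is the following lemma.

\begin{lemma}\label{alt}
There exist $e>0$ and $t_1>0$ such that, for every $G\in\mathcal G_e$, every $x\in\S^5$ and every $t\in(0,t_1]$, one of the following holds:

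\smallskip\noindent{\bf (A)} the differential of $G_t$ at $x$ is onto;

\smallskip\noindent{\bf (B)} there is $\xi\in T_x\S^5$ such that $\Im\big(\overline{(G+st\,\partial_tG)}\;dG_t(\xi)\big)>0$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
We first work near a point of $Z\times\{0\}$. The constant $c$ plays no role. The operator $t\,\partial_t$ is unchanged by $t\mapsto-t$, so we may assume $g_t=\nu_t$, provided we allow both signs of $t$. Let $r=|(u,\theta,t)|$. The map $G-g$ and its first derivatives are $O(r^5)$, with constants independent of $G\in\mathcal G_1$.

Both singular values of $dP_u$ equal $2|u|$. So at a point where (A) fails one has $|u|=O(r^5)$. At such a point $G$, $\partial_\theta G$ and $\partial_tG$ differ from $\omega_t$, $\omega_t'$ and $\partial_t\omega_t$ by $O(r^5)$. By (\ref{key}), the expression in (B) with $\xi=\partial/\partial\theta$ is at least
$$\tfrac14\theta^4+3t^2-O(r^5).$$
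For small $r$ we have $\theta^2+t^2\ge r^2/2$, so the sum of the first two terms is bounded below by a positive multiple of $r^4$. Hence there is $r_0>0$, independent of $G$, such that (A) or (B) holds when $0<r\le r_0$.

Now remove from $\S^5$ the balls $|(u,\theta)|<r_0/2$. On the remaining compact set $g_0$ is fibring, so (A) or (B) holds for $G=g$ and $t=0$. These are open conditions on $t$ and the $1$-jet of $G$. They therefore persist for $e$ and $t_1<r_0/2$ sufficiently small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
By the Weierstrass theorem and Hermite interpolation, there are polynomials $G(x,t)$ arbitrarily $C^6$-close to $g$ with the same $5$-jets along $Z\times\{0\}$. Replacing $G$ by $\frac12(G(x,t)-G(-x,-t))$, we obtain an odd polynomial $G\in\mathcal G_e$.

Lemma \ref{alt} with $s=0$ shows that $(1-\lambda)g_t+\lambda G_t$ is fibring everywhere, for all $\lambda\in[0,1]$ and $t\in(0,t_1]$. Thus $g_t$ and $G_t$ define open books with diffeomorphic pages, and the type of these pages does not depend on $t\in(0,t_1]$.

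Choose an odd integer $N\ge\max(3,\deg G)$ and, in the manner of \cite{Lo}, set
$$f(y)=|y|^N\,G\big(y/|y|,\,|y|\big),\qquad y\in\R^6.$$
A monomial $x^It^j$ of $G$ contributes $y^I|y|^{N-|I|+j}$. This exponent is non-negative, and it is even because $|I|+j$ is odd. So $f$ is a polynomial, and it vanishes to order at least $3$ at $0$. On the sphere of radius $t$ it equals $t^NG_t$, which gives the strong Milnor condition.

In the polar coordinates $y=tx$ one has
$$df(t\,\partial_t)=Nt^N\big(G+\tfrac1N\,t\,\partial_tG\big),\qquad df(\xi)=t^NdG_t(\xi)\quad\hbox{for }\xi\in T_x\S^5.$$
In case (A), $df$ is onto. In case (B), taking $s=1/N$ shows that these two vectors are linearly independent over $\R$. Hence $f$ is a submersion for $0<|y|\le t_1$.

It remains to compare the page with the Milnor fibre. At each point with $0<|y|\le t_1$ there is a vector $Y$ with
$$dt(Y)>0\qquad\hbox{and}\qquad df(Y)=f.$$
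This is clear in case (A). In case (B) it holds because $f$ and $df(t\,\partial_t)$ lie strictly on the same side of the line $\R\,df(\xi)$, as one sees by taking $s=0$ and $s=1/N$. A partition of unity gives a vector field with these two properties. Along its flow $|y|$ increases, $|f|$ grows exponentially and $f/|f|$ is constant. So, for $\e\le t_1$, following the flow up to $\S^5_\e$ identifies $f^{-1}(\delta)\cap\B^6_\e$ with the part of a page where $|f|\ge|\delta|$. For small $\delta$ this is the page minus a collar of its boundary.
\end{proof}

\section{The geometry near a disc in a page}

Write $u=a+ib$ with $a,b\in\R^2$, so that $P(u)=|a|^2-|b|^2+2i\,a\cdot b$. Consider the submersion
$$\gamma(u,\theta)=1+i\theta-P(u).$$
The disc $D=\{b=0,\ \theta=0,\ |a|\le1\}$ lies in the page $\gamma^{-1}([0,\infty))$, and its boundary lies in $\gamma^{-1}(0)$. Let $U$ be any neighbourhood of $D$ in $\R^5$. We shall modify $\gamma$ inside $U$.

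Choose $\eta>0$ so that $U$ contains the compact set
$$Q=\{|a|^2\le1+2\eta,\ |b|^2\le\eta,\ |\theta|\le\eta\}.$$
Choose smooth functions $\chi,\beta_1,\beta_2$ with values in $[0,1]$ as follows:

\smallskip\noindent{\bf i)} $\chi=1$ on $[0,\eta/2]$ and $\chi=0$ on $[\eta,\infty)$;

\smallskip\noindent{\bf ii)} $\beta_1=1$ near $0$, its support lies in $[-\eta/4,1+\eta]$, and its derivative is everywhere $>-1$;

\smallskip\noindent{\bf iii)} $\beta_2=1$ near $0$ and its support lies in $[-\eta/4,\eta/4]$.

\smallskip\noindent
For $z\in\C$ put $\beta(z)=\beta_1(\Re z)\,\beta_2(\Im z)$. The set
$$\Omega=\{\zeta\in\C\ :\ d\beta_z(\zeta)>-1\ \hbox{ for all } z\in\C\}$$
is open and convex, and by (ii) it contains the segment $[0,1]$.

\begin{definition}
A smooth curve $w:\R\to\C$ is {\it admissible} if $\zeta(\theta)=1+i\theta-w(\theta)$ takes its values in $\Omega$ and vanishes for $|\theta|\ge\eta$. For such a curve we set
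$$\Gamma_w(u,\theta)=\gamma(u,\theta)-\chi(|b|^2)\,\beta(P(u))\,\zeta(\theta).$$
\end{definition}

Notice that $\Gamma_w=\gamma$ outside $Q$, and that $\Gamma_w=w(\theta)-P(u)$ near the axis $u=0$.

\begin{lemma}\label{axis}
If $w$ is admissible, then $\Gamma_w$ is a submersion at every point with $u\ne0$. It is fibring at $(0,\theta)$ if and only if $\Im(\overline w\,w')(\theta)\ne0$.
\end{lemma}

\begin{proof}
The second statement follows from the form of $\Gamma_w$ near the axis. For the first one, fix $\theta$. For each constant $k\in[0,1]$, the map $z\mapsto z+k\,\beta(z)\zeta(\theta)$ has jacobian $1+k\,d\beta_z(\zeta(\theta))>0$. So it suffices to show that $P$ is a submersion along a submanifold on which $\chi(|b|^2)$ is constant. This is clear if $|b|^2<\eta/2$. There is also nothing to prove if $P(u)$ is outside the support of $\beta$, for then $\Gamma_w=\gamma$ nearby.

Suppose that $|b|^2\ge\eta/2$ and that $P(u)$ is in the support of $\beta$. If $a=\lambda b$ with $\lambda\in\R$, then $P(u)=(\lambda+i)^2|b|^2$ is at distance at least $|b|^2\ge\eta/2$ from the half-line $[0,\infty)$. But the support of $\beta$ is within $\sqrt2\,\eta/4$ of this half-line. Hence $a$ and $b$ are linearly independent. With $b$ fixed, the differential $dP=2\,a\cdot da+2i\,b\cdot da$ is then onto.
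\end{proof}

We now choose the curves. Let $0<\eta_1\le\eta$. Take smooth even functions $\rho,\sigma:\R\to[0,1]$ such that $\rho=1$ and $\sigma=0$ for $|\theta|\ge\eta_1$, $\rho>0$ for $\theta\ne0$, and $\rho=\theta^2$, $\sigma=1$ on an open interval $I$ around $0$. Set
$$w_{p,q}(\theta)=\rho(\theta)(1+i\theta)-\sigma(\theta)(p+3iq\theta).$$
We fix $\eta_1$ so small that $w_{0,0}$ is admissible. Then $w_{p,q}$ is admissible for small $p$ and $q$. Outside $I$, both $\Re w_{p,q}$ and $\Im(\overline{w_{p,q}}\,w_{p,q}')$ are positive for small $p,q$, since at $p=q=0$ they equal $\rho$ and $\rho^2$. On $I$ one has
\begin{equation}\label{wr}
w_{p,q}=(\theta^2-p)+i(\theta^3-3q\theta),\qquad
\Im(\overline{w_{p,q}}\,w_{p,q}')=\theta^4+3(q-p)\theta^2+3pq.
\end{equation}
Define $\gamma_t=\Gamma_{w_{t,t}}$ for small $|t|$. It coincides with $\nu_t$ near the origin, and by \ref{axis} the map $\gamma_0$ is fibring away from the origin. The next two lemmas describe $\gamma_t$ for each sign of $t$.

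\begin{lemma}\label{neg}
For small $t>0$, the maps $\gamma$ and $\gamma_{-t}$ are joined by a path of everywhere fibring maps, all equal to $\gamma$ outside $Q$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $w=(1-s)(1+i\theta)+s\,w_{-t,-t}$. This curve is admissible because $\Omega$ is convex. Outside $I$ one has $\Im(\overline w\,w')=(1-s+s\rho)^2+O(t)>0$. On $I$ one finds
$$\Im(\overline w\,w')=(1-s+st)(1-s+3st)+2s(1-s)\theta^2+s^2\theta^4>0 .$$
Now apply \ref{axis}.
\end{proof}

Let $R=[0,\infty)\,e^{i\varphi}$ be a ray with $\cos\varphi<0$. We say that a map is transverse to $R$ if it is transverse both to $\{0\}$ and to the open ray. The inverse image of $R$ is then a manifold whose boundary is the zero set. We call {\it disc framing} of $\partial D$ in $\gamma^{-1}(0)$ the one given by the boundary of a parallel disc $\{b=\hbox{constant}\}$ in the page containing $D$.

\begin{lemma}\label{pos}
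For small $t>0$, the manifold $\gamma_t^{-1}(R)$ is obtained from $\gamma^{-1}(R)$ by attaching a $2$-handle along $\partial D$, with a framing that differs by $2$ from the disc framing. The identification is the identity outside a compact subset of $U$.
\end{lemma}

\begin{proof}
We move the curve $1+i\theta$ to $w_{t,t}$ in three stages:

\smallskip\noindent{\bf 1)} we go to $w_{-t,-t}$ along the path used in \ref{neg};

\smallskip\noindent{\bf 2)} we take $w_{-t,q}$, with $q$ going from $-t$ to $t$;

\smallskip\noindent{\bf 3)} we take $w_{p,t}$, with $p$ going from $-t$ to $t$.

\smallskip
By \ref{axis}, $\Gamma_w$ can fail to be transverse to $R$ only at a point $(0,\theta)$ with $w(\theta)\in R$, and there $\Re w(\theta)\le0$. In the first two stages $\Re w>0$ everywhere. In the third, $\Re w(\theta)\le0$ forces $\theta\in I$ and $\theta^2\le p\le t$. Then (\ref{wr}) gives $\Im(\overline w\,w')>0$, unless $p=\theta=0$. So $\Gamma_w^{-1}(R)$ changes by an isotopy, except at the origin when $p$ crosses $0$.

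Let us look at this crossing. The points of $R$ are $-\ell(1+i\tan\varphi)$ with $\ell\ge0$. Near the origin, $\Gamma_w^{-1}(R)$ is therefore given by
$$\theta^3-3t\theta=2\,a\cdot b-\ell\tan\varphi,\qquad p=\ell+\theta^2-|a|^2+|b|^2,\qquad \ell\ge0.$$
Since $t>0$ is fixed, the first equation determines $\theta=\theta(u,\ell)$, with $\theta(u,0)=O(|a||b|)$. In the second equation $\partial p/\partial\ell=1$ at the origin. Hence the projection to $u$ identifies $\Gamma_w^{-1}(R)$ locally with the sublevel set $\{h\le p\}$ of the function
$$h(u)=-|a|^2+|b|^2+\theta(u,0)^2=-|a|^2+|b|^2+O(|a|^2|b|^2).$$
This function has a non-degenerate critical point of index $2$. So at $p=0$ a $2$-handle is attached. Its core lies in $\{b=0\}$, and its framing is given by a constant vector in the $b$-plane.

We now follow the attaching circle back to the beginning. Before the crossing, $w(0)$ is real and positive. On the plane $\{b=0,\ \theta=0\}$, with $z=|a|^2$, one has
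$$\Gamma_w=1-z-\beta_1(z)\,(1-w(0)).$$
By admissibility this function of $z$ has negative derivative, and it goes from $w(0)$ to $-\infty$. So the plane meets $\Gamma_w^{-1}(0)$ in exactly one circle $C_w$. This circle varies smoothly from $\partial D$ to the attaching circle.

At a point of $C_w$, the form $d\Re\Gamma_w$ is a non-zero multiple of $a\cdot da$, and
$$d\Im\Gamma_w=\kappa\,d\theta-2\,a\cdot db,\qquad \kappa=1-\beta_1(z)\,(1-\Im w'(0)).$$
Thus the normal plane to $C_w$ in $\Gamma_w^{-1}(0)$ consists of the vectors $(db,d\theta)$ with $2\,a\cdot db=\kappa\,d\theta$. It has the basis
$$e_1=(Ja,\,0),\qquad e_2=(\kappa a,\,2|a|^2),$$
where $J$ is the rotation by $\pi/2$. This basis varies continuously during the whole deformation, including when $\kappa=0$.

Write $a=|a|(\cos\psi,\sin\psi)$. When $\kappa\ne0$, the normal field with $db=(1,0)$ is
$$\frac1{|a|}\Big(-\sin\psi\;e_1+\frac{\cos\psi}{\kappa}\;e_2\Big).$$
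Its winding number with respect to $(e_1,e_2)$ is the sign of $\kappa$. At the beginning $\kappa=1$, and this field is the disc framing. Just before the crossing $\beta_1(z)=1$ and $\kappa=-3t<0$, and this field is the framing of the handle. The two framings therefore differ by $2$.
\end{proof}

\section{Handlebodies as Milnor fibres}

Write the points of $\S^5\subset\C\times\R^4$ as $(v,x')$. The function $v$ is odd and defines the trivial open book. Its binding is $\S^3=\{v=0\}$ and its pages are the $4$-balls $H_\alpha=\{v\in[0,\infty)\,e^{i\alpha}\}$. We first check that section 3 applies to any disc in a page.

\begin{lemma}\label{chart}
Let $\Delta\subset H_\alpha$ be a smooth disc meeting $\S^3$ transversally along its boundary and nowhere else. There are coordinates $(u,\theta)$ on a neighbourhood of $\Delta$ in $\S^5$ in which $\Delta=D$ and $e^{-i\alpha}v$ is a positive smooth multiple of $\gamma$. They can be chosen to induce either orientation on $\S^3$.
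\end{lemma}

\begin{proof}
Extend $\Delta$ slightly in the equator $\S^4=H_\alpha\cup H_{\alpha+\pi}$. Its normal bundle there is trivial. A tubular neighbourhood whose fibres over $\partial\Delta$ lie in $\S^3$ gives coordinates $(\tilde a,b)\in\R^2\times\R^2$ on $\S^4$ in which $H_\alpha=\{|\tilde a|\le1\}$ and $\Delta=\{b=0,\ |\tilde a|\le1\}$. Reflecting $b$ changes the orientation induced on $\S^3$.

Extend $\tilde a$ and $b$ to be constant along the meridians orthogonal to $\S^4$. Then $\Re(e^{-i\alpha}v)=\lambda\,(1-|\tilde a|^2)$ for a smooth function $\lambda>0$. Take $\tilde\theta=\Im(e^{-i\alpha}v)/\lambda$ as fifth coordinate, and finally put
$$a=\sqrt{1+|b|^2}\;\tilde a,\qquad \theta=2\,a\cdot b+(1+|b|^2)\,\tilde\theta .$$
Then $\gamma=(1+|b|^2)(1-|\tilde a|^2+i\tilde\theta)=(1+|b|^2)\,\lambda^{-1}e^{-i\alpha}v$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Identify $\B^4$ with the page $H_\pi$. Move $L$ into an open hemisphere of $\S^3$, so that it is disjoint from its antipodal image. Choose distinct angles $\alpha_1,\dots,\alpha_m\in(-\pi/2,\pi/2)$, and for each $j$ a slice disc $\Delta_j\subset H_{\alpha_j}$ bounded by $L_j$. The $2m$ discs $\pm\Delta_j$ lie in different pages and have disjoint boundaries, so they are pairwise disjoint.

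Take coordinate neighbourhoods $U_j$ of the $\Delta_j$ as in \ref{chart}, with the $\pm U_j$ pairwise disjoint. The disc framing of $L_j$ is its zero framing, because the boundaries of disjoint discs in a $4$-ball have linking number $0$. The framing in \ref{pos} is therefore $+2$ or $-2$, according to the orientation of the chart. We choose the chart so that it is the given framing of $L_j$.

After shrinking the $U_j$, there is an even smooth function $\mu>0$ on $\S^5$ with $\mu v=e^{i\alpha_j}\gamma$ on each $U_j$. Construct $\gamma_t$ in each $U_j$ as in section 3, and define
$$g_t(x)=\begin{cases}
e^{i\alpha_j}\gamma_t(x) & \hbox{if } x\in U_j,\\
-e^{i\alpha_j}\gamma_{-t}(-x) & \hbox{if } x\in -U_j,\\
\mu(x)\,v(x) & \hbox{elsewhere.}
\end{cases}$$
This is an odd pinched family in the sense of \ref{odd}.

Let $t>0$ be small and consider the page $g_t^{-1}((-\infty,0])$. We reach it from $H_\pi$ by making the $2m$ modifications one at a time. By \ref{neg}, the one in $-U_j$ changes the page by an isotopy supported in $-U_j$. In $U_j$ the page is the inverse image under $\gamma_t$ of the ray of angle $\pi-\alpha_j$, whose cosine is negative. So by \ref{pos} the modification in $U_j$ attaches a $2$-handle along $L_j$ with the given framing, and leaves the other components of $L$ untouched. The page is thus diffeomorphic to $X_L$, and Theorem \ref{approx} completes the proof.
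\end{proof}

\begin{examples}
{\bf a)} The unknot gives the link $\R P^3$, as for the complex quadratic cone. The unlink with $m\ge2$ components gives the connected sum of $m$ copies of $\R P^3$, which is not the link of a normal complex surface singularity.

\smallskip\noindent{\bf b)} The stevedore knot is slice, and by \cite{BW} one of its two surgeries with coefficient $\pm2$ is hyperbolic. So there is an isolated critical point with hyperbolic link whose Milnor fibre has the homotopy type of a single $2$-sphere.
\end{examples}

\section{Realization of $3$-manifolds and $4$-manifolds: results and open questions}

It remains to bring a framed link with even framings into the form required by Theorem 3. We use the following standard fact (see \cite[\S 5.1]{GS}). If a component $K$ has a $0$-framed meridian $B$, then by sliding $K$ over $B$ one can change any crossing of $K$ with itself. One can also change the framing of $K$ by $\pm2$ without changing its knot type. These slides preserve the parity of the framing.

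\begin{lemma}\label{kirby}
Let $\Lambda\subset\S^3$ be a link with even framings. Then $X_\Lambda\,\#\,2(\S^2\times\S^2)$ is diffeomorphic to $X_L$ for a link $L$ all of whose components are unknots with framing $+2$.
\end{lemma}

\begin{proof}
Add to $\Lambda$ two split $0$-framed Hopf links $A\cup B$ and $A'\cup B'$. This represents the connected sum. A handle slide changes only the component that is slid. Moreover, a slide within a sublink can be performed in the whole link, since by general position its band can be taken to miss the other components.

First slide $A'$ over $B'$ to turn it into an unknot $C$ with framing $2$.

Next let $K$ be either $B'$ or a component of $\Lambda$. It is split from $A\cup B$. Slide it once over $A$ along a trivial band, so that $B$ becomes a $0$-framed meridian of $K$. The framing of $K$ is still even. By slides over $B$, make $K$ an unknot with framing $2$. Do this for each such $K$ in turn.

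None of these last slides moves $A$, $B$ or $C$. So $C$ is still split from the Hopf link $A\cup B$. Slide $A$ over $C$, and then $B$ over $C$, along trivial bands. Each becomes a connected sum of two unknots, with framing $0+2=2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By \cite{Ka} (see also \cite[\S 5.7]{GS}), $M$ is the boundary of $X_\Lambda$ for a link $\Lambda$ with even framings. Let $L$ be given by \ref{kirby}. Then $X_L$ is simply connected and its boundary is $M$. Unknots are slice, so Theorem 3 gives a polynomial $f$ with Milnor fibre $X_L$. Its link is diffeomorphic to $\partial X_L=M$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
A Milnor fibre has trivial normal bundle in $\R^6$, so it is spin. Hence (ii) implies (i).

Assume that $X$ is spin. If $X=X_\Lambda$, all the framings of $\Lambda$ are even, and \ref{kirby} and Theorem 3 give (ii) with $k=2$.

In general, take a handle decomposition of $X$ with one $0$-handle and no $4$-handle. The union of the handles of index $\le1$ is a boundary sum of copies of $\S^1\times\B^3$. Since $\partial X$ is connected, the union of the $3$-handles with a collar of $\partial X$ is the boundary sum of that collar with further copies of $\S^1\times\B^3$. Surgery on all the core circles replaces each $\S^1\times\B^3$ by $\B^2\times\S^2$. The result has one $0$-handle, and all its other handles have index $2$.

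As $X$ is simply connected, these circles are isotopic to standard circles in disjoint balls. With a suitable framing, each surgery is therefore a connected sum with $\S^2\times\S^2$ (see \cite[\S 5.2]{GS}). The resulting manifold is spin, and we are in the previous case.
\end{proof}

Our construction leaves two questions undecided.

\medskip\noindent
1) {\it Is every open book on $\S^5$ the Milnor open book of a polynomial map with an isolated critical point?} Theorem 1 prescribes the diffeomorphism type of a connected binding, but not its embedding.

\medskip\noindent
2) {\it Which $4$-manifolds are Milnor fibres without stabilization?} Some condition beyond being spin is needed. The intersection form of a page is the symmetrization of its Seifert form, which is unimodular. So if the fibre is $\B^4$ with a single $2$-handle, the framing must be $\pm2$. Theorem 3 shows that this suffices when the attaching knot is slice.

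\begin{thebibliography}{RSV}

\bibitem[A1]{A1} H. Aguilar-Cabrera, {\it New open-book decompositions in singularity theory}, arXiv:1006.0600.

\bibitem[A2]{A2} H. Aguilar-Cabrera, {\it Open book decompositions of $\S^5$ and real singularities}, arXiv:1305.2983.

\bibitem[A3]{A3} H. Aguilar-Cabrera, {\it The topology of real suspension singularities of type $f\bar g+z^n$}, arXiv:1211.5103.

\bibitem[A4]{A4} H. Aguilar-Cabrera, {\it Cyclic branched covers of knots as links of real isolated singularities}, arXiv:1312.0501.

\bibitem[AK]{AK} S. Akbulut and H. King, {\it All knots are algebraic}, Comment. Math. Helv. 56 (1981), 339--351.

\bibitem[Bo]{Bo} B. Bode, {\it Closures of T-homogeneous braids are real algebraic}, arXiv:2211.15394.

\bibitem[BW]{BW} M. Brittenham and Y.-Q. Wu, {\it The classification of exceptional Dehn surgeries on 2-bridge knots}, Comm. Anal. Geom. 9 (2001), 97--113.

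\bibitem[GS]{GS} R. Gompf and A. Stipsicz, {\it 4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem[Ka]{Ka} S. Kaplan, {\it Constructing framed 4-manifolds with given almost framed boundaries}, Trans. Amer. Math. Soc. 254 (1979), 237--263.

\bibitem[KN]{KN} L. Kauffman and W. Neumann, {\it Products of knots, branched fibrations and sums of singularities}, Topology 16 (1977), 369--393.

\bibitem[Lo]{Lo} E. Looijenga, {\it A note on polynomial isolated singularities}, Indag. Math. 33 (1971), 418--421.

\bibitem[Mi]{Mi} J. Milnor, {\it Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem[Ne]{Ne} W. Neumann, {\it A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

\bibitem[OP]{OP} B. Ozbagci and P. Popescu-Pampu, {\it Generalized plumbings and Murasugi sums}, arXiv:1412.2229.

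\bibitem[RSV]{RSV} M. A. S. Ruas, J. Seade and A. Verjovsky, {\it On real singularities with a Milnor fibration}, in Trends in Singularities, Birkh\"auser, 2002, 191--213.

\bibitem[Sa]{Sa} O. Saeki, {\it On simple fibered knots in $S^5$ and the existence of decomposable algebraic 3-knots}, Comment. Math. Helv. 62 (1987), 587--601.

\bibitem[Se]{Se} J. Seade, {\it Open book decompositions associated to holomorphic vector fields}, Bol. Soc. Mat. Mexicana 3 (1997), 323--336.

\end{thebibliography}

\end{document}
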